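\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\sem}[1]{\|#1\|}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\mK}{\mathsf{mK}}
\newcommand{\mV}{\mathsf{mV}}
\newcommand{\bo}{\Box}
\newcommand{\di}{\Diamond}
\newcommand{\eq}{\approx}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{One-variable fragments via a single superamalgam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When formulas may use only one variable, the quantifiers of a first-order logic behave as a pair of modal operators. Cintula, Metcalfe, and Tokuda axiomatized the resulting modal logic whenever the truth values come from a variety of lattice-based algebras with the superamalgamation property. Their proof, following Bezhanishvili and Harding, represents each model of the axioms by functions into the direct limit of an infinite sequence of superamalgams. Here both the sequence and the limit are eliminated. The functions take values in an algebra given by generators and relations, and one superamalgam and a substitution suffice to compute the quantifiers. A condensed proof is also given of the representation theorem for classes that need not be varieties, where closure under limits is shown to be indispensable.
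\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

A first-order formula with unary predicates and a single variable $x$ becomes a propositional modal formula once $x$ is erased and the two quantifiers are read as $\bo$ and $\di$. It is easy to list modal laws that are sound under this reading. The difficulty is to prove such a list complete, since an abstract algebra satisfying the laws comes with no domain over which $\bo$ and $\di$ are computed as infima and suprema. Supplying that domain is the task of a \emph{functional representation theorem}.

For monadic Boolean algebras, such a theorem is due to Halmos~\cite{Hal55}, and for monadic Heyting algebras, to Bezhanishvili and Harding~\cite{BH02}. Cintula, Metcalfe, and Tokuda~\cite{CMT22,CMT24} carried the latter proof over to arbitrary algebras with a lattice reduct. The main theorem of~\cite{CMT24} states that if a variety $\V$ of such algebras has the superamalgamation property, then all members of an associated variety $\mV$ are functional, and the equations defining $\mV$ axiomatize the one-variable fragment of the first-order logic over $\V$. The representation proofs in~\cite{BH02,CMT22,CMT24}, as well as the later proof for monadic ortholattices in~\cite{LM25}, share one construction. They choose infinitely many superamalgams, each depending on the last, and track the resulting embeddings into a direct limit.

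In this paper, we prove the main theorem of~\cite{CMT24} without that construction. Section~\ref{s:setting} fixes the definitions. In Section~\ref{s:free}, we represent a member $\tuple{\alg{A},\bo,\di}$ of $\mV$ over the free product of countably many copies of $\alg{A}$ amalgamated along the image of $\bo$ (Theorem~\ref{t:variety}), and deduce the axiomatization (Corollary~\ref{c:axiomatization}). An element of this free product involves only finitely many of the copies, so an unused copy can be replaced by one supplied by a superamalgam. The same superamalgam serves for all elements. The proof therefore needs no recursive construction, no direct limit, and no form of the axiom of choice, and the algebra of truth values is determined by $\V$ and $\tuple{\alg{A},\bo,\di}$. Beyond the definitions, it uses only free algebras and their quotients.

In Section~\ref{s:classes}, we treat the representation theorem in the generality of~\cite[Theorem~4.1]{CMT24}, which allows classes that lack free algebras.\footnote{Numbering refers to the arXiv version of~\cite{CMT24} from October 2023. The conclusion of Theorem~4.1 is printed there with $\K$ in place of the intended $\mK$.} It follows in a few lines from the lemmas of Section~\ref{s:free}. This part is a condensed form of the argument of~\cite{BH02}, not a new method, and we show by an example that its appeal to limits cannot be removed. Finally, in Section~\ref{s:concluding}, we observe that the one superamalgam used for varieties is also necessary for the free construction to succeed.

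The ingredients of our proof have known sources. Using a superamalgam to bound an element by $\bo a$ or $\di a$ (Lemma~\ref{l:witness}) is the idea of Bezhanishvili and Harding. Replacing an unused copy is an algebraic form of the fresh variable argument that identifies quantifiers with infima and suprema in Lindenbaum--Tarski algebras (see~\cite{RS63}). The connection between interpolation and amalgamated free products is also well established (see, e.g.,~\cite{Pit83}). What appears to be new is their combination to remove the iteration.

\section{A logical and algebraic setting}\label{s:setting}

The definitions in this section are those of~\cite{CMT24}. Fix a signature $\lang$ of finitary operation symbols that includes binary symbols $\land$ and $\lor$. An \emph{$\lang$-lattice} is an $\lang$-algebra in which $\land$ and $\lor$ are the operations of a lattice. Homomorphisms of $\lang$-lattices preserve the lattice order, and embeddings also reflect it.

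\emph{One-variable formulas} are built from atoms $P_i(x)$ ($i\in\N$) using the symbols of $\lang$ and the quantifiers $(\forall x)$ and $(\exists x)$. Take an $\lang$-lattice $\alg{B}$, a non-empty set $S$, and a function $\sem{P_i(x)}\in B^S$ for each $i\in\N$. Values $\sem{\varphi}\in B^S$ of compound formulas are obtained by applying the operations of $\alg{B}$ pointwise and setting
\[
\sem{(\forall x)\varphi}(u):=\bigwedge_{v\in S}\sem{\varphi}(v),
\qquad
\sem{(\exists x)\varphi}(u):=\bigvee_{v\in S}\sem{\varphi}(v).
\]
If all these meets and joins exist, the data form a \emph{$\alg{B}$-structure}, which \emph{satisfies} an equation $\varphi\eq\psi$ if $\sem{\varphi}=\sem{\psi}$. For a class $\K$ of $\lang$-lattices and a set $T$ of such equations, $T\vDash^\forall_\K\varphi\eq\psi$ means that for all $\alg{B}\in\K$, each $\alg{B}$-structure satisfying $T$ satisfies $\varphi\eq\psi$.

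An \emph{m-$\lang$-lattice} $\tuple{\alg{A},\bo,\di}$ is an $\lang$-lattice $\alg{A}$ with two unary operations satisfying
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\mathrm{(L1)} & \bo x\le x, & x\le\di x,\\
\mathrm{(L2)} & \bo(x\land y)\eq\bo x\land\bo y, & \di(x\lor y)\eq\di x\lor\di y,\\
\mathrm{(L3)} & \bo\di x\eq\di x, & \di\bo x\eq\bo x,
\end{array}
\]
and, for each symbol $\star$ of $\lang$, of arity $k\ge0$,
\[
(\star_\bo)\qquad \bo({\star}(\bo x_1,\dots,\bo x_k))\eq{\star}(\bo x_1,\dots,\bo x_k).
\]
The m-$\lang$-lattices with $\alg{A}\in\K$ form the class $\mK$.

Replacing $P_i(x)$, $(\forall x)$, $(\exists x)$ by $p_i$, $\bo$, $\di$ defines a bijection $\varphi\mapsto\varphi^\ast$ from one-variable formulas to propositional modal formulas. An \emph{evaluation} is a homomorphism from the algebra of modal formulas to an m-$\lang$-lattice. We write $T^\ast\vDash_{\mK}\varphi^\ast\eq\psi^\ast$ if each evaluation into a member of $\mK$ that satisfies the translated equations $T^\ast$ also satisfies $\varphi^\ast\eq\psi^\ast$.

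An m-$\lang$-lattice $\tuple{\alg{D},\bo,\di}$ is \emph{$\tuple{\alg{B},W}$-functional} if $\alg{D}$ is a subalgebra of $\alg{B}^W$ and, for each $f\in D$, the functions $\bo f$ and $\di f$ are constant with values $\bigwedge_{w\in W}f(w)$ and $\bigvee_{w\in W}f(w)$, computed in $\alg{B}$. An isomorphic image of such an algebra, with $\alg{B}\in\K$, is called \emph{$\K$-functional}.

We need one standard consequence of the axioms.

\begin{lemma}\label{l:basic}
In any m-$\lang$-lattice $\tuple{\alg{A},\bo,\di}$, the set $\bo A:=\{\bo a\mid a\in A\}$ is the universe of a subalgebra $\bo\alg{A}$ of $\alg{A}$. Moreover, for $a\in A$ and $b\in\bo A$,
\[
\di a\in\bo A,\qquad b\le a\ \Longrightarrow\ b\le\bo a,\qquad a\le b\ \Longrightarrow\ \di a\le b.
\]
\end{lemma}

\begin{proof}
The equations $(\star_\bo)$ give closure under the operations, and (L3) gives $\di a\in\bo A$. By (L3) again, $\di b=b$ and $\bo b=\bo\di b=\di b=b$. The implications follow, since $\bo$ and $\di$ are order-preserving by (L2).
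\end{proof}

\section{A representation by generators and relations}\label{s:free}

Let $\tuple{\alg{A},\bo,\di}$ be an m-$\lang$-lattice, and let $\alg{B}$ be an $\lang$-lattice that has $\bo\alg{A}$ as a subalgebra. By a \emph{copy} of $\alg{A}$ in $\alg{B}$ we mean an embedding $t\colon\alg{A}\to\alg{B}$ that fixes every element of $\bo A$. We call a copy $t$ a \emph{witness} for $c\in B$ if, for all $a\in A$,
\[
c\le t(a)\ \Longrightarrow\ c\le\bo a
\qquad\text{and}\qquad
t(a)\le c\ \Longrightarrow\ \di a\le c.
\]

\begin{lemma}\label{l:criterion}
Suppose that $g_0,g_1,\dots$ are copies of $\alg{A}$ in $\alg{B}$ and that each element of $B$ has a witness among them. Then for all $a\in A$,
\begin{equation}\label{e:rep}
\bigwedge_{n\in\N}g_n(a)=\bo a
\qquad\text{and}\qquad
\bigvee_{n\in\N}g_n(a)=\di a
\qquad\text{in }\alg{B},
\end{equation}
and $\tuple{\alg{A},\bo,\di}$ is isomorphic to a $\tuple{\alg{B},\N}$-functional m-$\lang$-lattice.
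\end{lemma}

\begin{proof}
We have $\bo a=g_n(\bo a)\le g_n(a)$ for all $n$. If also $c\le g_n(a)$ for all $n$, then a witness for $c$ gives $c\le\bo a$. The join is treated dually. The map $a\mapsto\tuple{g_n(a)}_{n\in\N}$ embeds $\alg{A}$ into $\alg{B}^\N$ and sends $\bo a$ and $\di a$ to the constant functions with these values. By~\eqref{e:rep}, it is an isomorphism onto a $\tuple{\alg{B},\N}$-functional m-$\lang$-lattice.
\end{proof}

Witnesses come from superamalgams. Given embeddings $f_1\colon\alg{B}_0\to\alg{B}_1$ and $f_2\colon\alg{B}_0\to\alg{B}_2$ of $\lang$-lattices, a \emph{superamalgam} of $f_1$ and $f_2$ in a class $\K$ consists of $\alg{C}\in\K$ and embeddings $t_i\colon\alg{B}_i\to\alg{C}$ ($i=1,2$) such that $t_1f_1=t_2f_2$ and, whenever $\{i,j\}=\{1,2\}$, $b_i\in B_i$, and $b_j\in B_j$,
\[
t_i(b_i)\le t_j(b_j)\ \Longrightarrow\ t_i(b_i)\le t_if_i(b)=t_jf_j(b)\le t_j(b_j)\ \text{ for some }b\in B_0.
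\]
If one exists whenever $\alg{B}_0,\alg{B}_1,\alg{B}_2\in\K$, then $\K$ has the \emph{superamalgamation property}.

\begin{lemma}\label{l:witness}
Suppose that the inclusions of $\bo\alg{A}$ into $\alg{B}$ and into $\alg{A}$ have a superamalgam in a class $\K$ closed under isomorphisms. Then there exist an extension $\alg{C}\in\K$ of $\alg{B}$ and a copy $t$ of $\alg{A}$ in $\alg{C}$ that is a witness for every $c\in B$.
\end{lemma}

\begin{proof}
Rename the elements of the superamalgam $\alg{C}$ so that the embedding of $\alg{B}$ is an inclusion. The other embedding $t\colon\alg{A}\to\alg{C}$ is then a copy. If $c\in B$ and $c\le t(a)$, there is a $b\in\bo A$ with $c\le b=t(b)\le t(a)$. So $b\le a$, and Lemma~\ref{l:basic} gives $c\le b\le\bo a$. The second implication is dual.
\end{proof}

This witness takes values in $\alg{C}$, whose new elements need witnesses in turn, and this is why the earlier proofs iterate. If $\alg{B}$ is freely generated by copies of $\alg{A}$, however, the witness can be pulled back to $\alg{B}$, and $\alg{C}$ can be discarded.

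\begin{theorem}\label{t:variety}
For any variety $\V$ of $\lang$-lattices with the superamalgamation property, all members of $\mV$ are $\V$-functional.
\end{theorem}

\begin{proof}
Given $\tuple{\alg{A},\bo,\di}\in\mV$, let $\alg{F}$ be the quotient of the $\V$-free algebra on generators $[a,n]$ ($a\in A$, $n\in\N$) by the congruence generated by all relations
\[
{\star}([a_1,n],\dots,[a_k,n])=[{\star}^{\alg{A}}(a_1,\dots,a_k),n]
\qquad\text{and}\qquad
[\bo a,n]=[\bo a,0],
\]
where $\star$ ranges over $\lang$. Write $g_n(a)$ for the class of $[a,n]$. The relations say exactly that the maps $g_n\colon\alg{A}\to\alg{F}$ are homomorphisms that agree on $\bo A$, so $\alg{F}$ has the following universal property:
\begin{itemize}
\item[(U)] if $\alg{C}\in\V$ and homomorphisms $h_n\colon\alg{A}\to\alg{C}$ ($n\in\N$) agree on $\bo A$, then some homomorphism $h\colon\alg{F}\to\alg{C}$ satisfies $hg_n=h_n$ for all $n$.
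\end{itemize}
Taking every $h_n$ to be the identity on $\alg{A}$ shows that each $g_n$ is injective. We may therefore identify $\bo\alg{A}$ with its image in $\alg{F}$, making each $g_n$ a copy of $\alg{A}$. Let $\alg{C}\in\V$ and $t$ be given by Lemma~\ref{l:witness} for $\alg{B}:=\alg{F}$.

Now consider any $c\in F$. It is the value of a term in finitely many generators, so for some $n$ it lies in the subalgebra generated by $\bigcup_{m\ne n}g_m[A]$. By (U), there is a homomorphism $h\colon\alg{F}\to\alg{C}$ with
\[
hg_n=t\qquad\text{and}\qquad hg_m=g_m\ \text{ for }m\ne n.
\]
Then $h(c)=c$. Applying $h$ and using that $t$ is a witness for $c$, we obtain for all $a\in A$,
\begin{gather*}
c\le g_n(a)\ \Longrightarrow\ c\le t(a)\ \Longrightarrow\ c\le\bo a,\\
g_n(a)\le c\ \Longrightarrow\ t(a)\le c\ \Longrightarrow\ \di a\le c.
\end{gather*}
So $g_n$ is a witness for $c$, and Lemma~\ref{l:criterion} applies.
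\end{proof}

The axiomatization result~\cite[Corollary~4.2]{CMT24} follows by unwinding the definitions.

\begin{corollary}\label{c:axiomatization}
Let $\V$ be a variety of $\lang$-lattices with the superamalgamation property, and let $T\cup\{\varphi\eq\psi\}$ be any set of equations between one-variable formulas. Then
\[
T\vDash^\forall_\V\varphi\eq\psi\quad\Longleftrightarrow\quad T^\ast\vDash_{\mV}\varphi^\ast\eq\psi^\ast.
\]
\end{corollary}

\begin{proof}
Assume the left-hand side, and let $e$ be an evaluation into $\tuple{\alg{A},\bo,\di}\in\mV$ satisfying $T^\ast$. With $\alg{F}$ and $g_n$ as in the previous proof, take the domain $\N$ and set $\sem{P_i(x)}(n):=g_n(e(p_i))$. By induction on a formula $\chi$, the function $\sem{\chi}$ is defined and
\[
\sem{\chi}(n)=g_n(e(\chi^\ast))\qquad\text{for all }n\in\N.
\]
Indeed, the step for connectives holds because $g_n$ is a homomorphism, and the step for quantifiers holds by~\eqref{e:rep} and because $g_n$ fixes $\bo A$. We thus have an $\alg{F}$-structure that satisfies $T$, and hence $\varphi\eq\psi$. Since $g_0$ is injective, $e(\varphi^\ast)=e(\psi^\ast)$.

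Assume now the right-hand side, and take a $\alg{B}$-structure with $\alg{B}\in\V$ and domain $S$ that satisfies $T$. The functions $\sem{\chi}$ form a subalgebra $\alg{D}$ of $\alg{B}^S$, so $\alg{D}\in\V$. Set $\bo\sem{\chi}:=\sem{(\forall x)\chi}$ and $\di\sem{\chi}:=\sem{(\exists x)\chi}$, noting that these depend only on the function $\sem{\chi}$. Then (L1) and (L2) are elementary properties of infima and suprema. Also (L3) and $(\star_\bo)$ hold, since the constant functions in $D$ are fixed by $\bo$ and $\di$ and closed under pointwise operations. So $\chi^\ast\mapsto\sem{\chi}$ is an evaluation into $\tuple{\alg{D},\bo,\di}\in\mV$. It satisfies $T^\ast$, and therefore $\sem{\varphi}=\sem{\psi}$.
\end{proof}

\begin{example}
The variety of Heyting algebras has the superamalgamation property~\cite{Mak77}. The MacNeille completion of a Heyting algebra $\alg{F}$ is a Heyting algebra into which $\alg{F}$ embeds with all existing meets and joins preserved (see~\cite{RS63}), so~\eqref{e:rep} remains true there. Hence the proof of Theorem~\ref{t:variety} also yields the theorem of~\cite{BH02}, in which the algebra of truth values is complete. The same applies to any variety with the superamalgamation property whose members admit such embeddings into complete members.
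\end{example}

\section{An extension beyond varieties}\label{s:classes}

A class that is not a variety need not contain the algebra $\alg{F}$. For such classes, iterating Lemma~\ref{l:witness} in the manner of~\cite{BH02} gives the full statement of~\cite[Theorem~4.1]{CMT24}.

\begin{theorem}\label{t:class}
If a class $\K$ of $\lang$-lattices with the superamalgamation property is closed under subalgebras and direct limits, then all members of $\mK$ are $\K$-functional.
\end{theorem}

\begin{proof}
We may assume that $\K$ is closed under isomorphisms, since adding isomorphic images preserves the hypotheses and creates no new $\K$-functional algebras. Given $\tuple{\alg{A},\bo,\di}\in\mK$, let $\alg{B}_0:=\bo\alg{A}\in\K$. For each $n\in\N$, Lemma~\ref{l:witness} provides an extension $\alg{B}_{n+1}\in\K$ of $\alg{B}_n$ and a copy $g_n$ of $\alg{A}$ in $\alg{B}_{n+1}$ that is a witness for every element of $B_n$. The union of this chain is its direct limit, so it belongs to $\K$. Each of its elements lies in some $B_n$ and has the witness $g_n$, so Lemma~\ref{l:criterion} applies.
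\end{proof}

Any proof of this statement must use limits, since it is false without that hypothesis.

\begin{example}\label{e:finite}
G\"odel algebras are the Heyting algebras satisfying $(x\to y)\lor(y\to x)\eq1$. Their variety has the superamalgamation property~\cite{Mak77}, and its finitely generated members are finite~\cite{Hor69}. So the class $\K$ of finite G\"odel algebras, which is closed under subalgebras, also has the superamalgamation property: restrict a superamalgam to the subalgebra generated by the two images.

In a Heyting algebra, the elements $b$ with $\neg\neg b=1$ are closed under finite meets. Hence in any $\K$-functional algebra, $\neg\neg a=1$ implies $\neg\neg\bo a=1$. Now take the chain $0<a<1$, let $\bo$ and $\di$ fix $0$ and $1$, and set $\bo a:=0$ and $\di a:=1$. This is a member of $\mK$ with $\neg\neg a=1$ and $\neg\neg\bo a=0$, so it is not $\K$-functional.
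\end{example}

\section{Concluding remarks}\label{s:concluding}

The algebra $\alg{F}$ and the copies $g_n$ are defined for every variety $\V$ of $\lang$-lattices and every $\tuple{\alg{A},\bo,\di}\in\mV$, with no amalgamation hypothesis. The proof of Theorem~\ref{t:variety} establishes~\eqref{e:rep} in $\alg{F}$ from one assumption: that the inclusions of $\bo\alg{A}$ into $\alg{F}$ and into $\alg{A}$ have a superamalgam in $\V$.

This assumption is also necessary for~\eqref{e:rep} to hold in $\alg{F}$. By (U), there are endomorphisms $s$ and $r_m$ ($m\in\N$) of $\alg{F}$ such that, for all $n\in\N$,
\[
sg_n=g_{n+1},\qquad r_mg_{n+1}=g_n,\qquad r_mg_0=g_m.
\]
Each $r_ms$ fixes the generators and is hence the identity, so $s$ is an embedding, and $s$ fixes $\bo A$. If $s(c)\le g_0(a)$, then applying $r_m$ gives $c\le g_m(a)$ for every $m$. Assuming~\eqref{e:rep}, we get $c\le\bo a$, and therefore $s(c)\le\bo a\le g_0(a)$. Together with the dual argument, this shows that $\alg{F}$, with $s$ and $g_0$, is itself the required superamalgam.

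The conclusion of Corollary~\ref{c:axiomatization} thus holds for any variety in which these particular pairs of inclusions have superamalgams. We leave open whether this covers natural varieties that lack the superamalgamation property.

\end{document}
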